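\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Perron Numbers, Trinomials and the Lind--Boyd Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lind--Boyd conjecture, which names the smallest Perron number of each degree, is true in every sufficiently large odd degree. In large even degree it is true among nonreciprocal numbers. The minimum in the Schinzel--Zassenhaus problem is determined exactly for every sufficiently large prime degree. Both results come from a classification, up to finitely many exceptions and their roots, of the nonreciprocal algebraic integers of degree $d$ whose conjugates have modulus at most $(2+\eta)^{1/d}$, for an absolute constant $\eta>0$.
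\end{abstract}

\section{Introduction}\label{intro}

Let $\alpha\neq0$ be an algebraic integer with conjugates $\alpha_1,\dots,\alpha_d$. Its {\it Mahler measure} and its {\it house} are
$$M(\alpha)=\prod_{i=1}^d\max(1,|\alpha_i|),\qquad \rho(\alpha)=\max_i|\alpha_i|.$$
Lehmer \cite{Le} asked whether $M(\alpha)$ can approach $1$ from above. Schinzel and Zassenhaus \cite{SZ} raised the same question for the larger quantity $\rho(\alpha)^d$. Silver and Williams \cite{SW} viewed $\rho$ and $M$ as the first and the greatest of the generalized growth rates of a linearly recurrent sequence. They obtained such sequences from word lengths under free group endomorphisms whenever $\alpha$ is a {\it Perron number}, that is, a positive algebraic integer exceeding the moduli of its other conjugates.

How small can a Perron number of degree $d$ be? Lind proposed the positive root of $z^d-z-1$. Boyd \cite{Bo85} found by computation that two residue classes need correction. The resulting {\it Lind--Boyd conjecture} says that the smallest Perron number of degree $d\ge2$ is the positive root $\lambda_d$ of
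\begin{equation}\label{LB}
\begin{cases}
(z^{d+2}-z^4-1)/(z^2-z+1),& d\equiv3\pmod 6;\\
(z^{d+2}-z^2-1)/(z^2-z+1),& d\equiv5\pmod 6;\\
z^d-z-1,&\text{otherwise.}
\end{cases}
\end{equation}
Wu \cite{Wu} checked it for $d\le24$. Rhin and Wu \cite{RW} computed the smallest house greater than $1$ in each degree $d\le28$.

Since $\lambda_d^d\to2$, the conjecture requires a Schinzel--Zassenhaus inequality with constant $2$. The known constants are much smaller. Dimitrov \cite{Di} proved that $\rho(\alpha)^d\ge2^{1/4}$ unless $\alpha$ is a root of unity, and Pritsker \cite{Pr} improved this for a class of reciprocal polynomials. Call $\alpha$ {\it nonreciprocal} if $1/\alpha$ is not one of its conjugates; this always holds if $d>1$ is odd. For such numbers Smyth's theorem \cite{Sm} gives $\rho(\alpha)^d\ge1.3247\ldots$, and Dubickas \cite{Du} raised the constant to about $1.36$ for large $d$.

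We prove the Lind--Boyd conjecture for every sufficiently large odd $d$. More generally, $\lambda_d$ is the smallest nonreciprocal Perron number of degree $d$ for all large $d$ (Theorem \ref{perron}). We also solve the Schinzel--Zassenhaus problem exactly in large prime degree $d$: the smallest house is $2^{1/d}$ if $d\equiv1\pmod3$, and $\lambda_d$ if $d\equiv2\pmod3$ (Theorem \ref{prime}). Along the way we find that the smallest limit point of the values $\rho(\alpha)^d$ at nonreciprocal numbers is $2$ (Corollary \ref{limit}). Reciprocal numbers are not treated, so Lehmer's question itself remains open, and we do not compute the degree at which the theorems take effect.

Section \ref{series} shows that a nonreciprocal number of bounded Mahler measure is a root of a polynomial of bounded length. In section \ref{special} we deduce that any sequence of such numbers has a subsequence coming from a single polynomial in several variables. This resembles the theorem of Farb, Leininger and Margalit \cite{FLM} that pseudo-Anosov maps of small dilatation come from finitely many $3$-manifolds. Section \ref{newton} classifies the polynomials in several variables that can reach the constant $2$. There are just two types. The last two sections compare their specializations.

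\section{Integer power series}\label{series}

The {\it length} of a polynomial is the sum of the moduli of its coefficients. For a power series $f$, let $\|f\|$ be the $\ell^2$ norm of its coefficient sequence. Cantor \cite{Ca} used Hankel determinants to show that an integer power series is rational if it is a quotient of bounded holomorphic functions on the unit disk. We replace the consecutive shifts in a Hankel determinant by shifts from a sumset, and obtain a bound on the length.

\begin{theorem}\label{length}
For each $T\ge1$ there is a constant $B$ with the following property. Let $g\in\Z[[z]]$, and suppose that $f_0g=f_1$, where $f_0,f_1\in\R[[z]]$, $\|f_0\|\le1$, $\|f_1\|\le1$ and $|f_0(0)|\ge1/T$. Then $Ug=V$ for some $U,V\in\Z[z]$ of length at most $B$, with $U\ne0$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ with $2\delta<(2T)^{-4}$.

Let $J$ be a set of $K$ nonnegative integers. The set of sums of $m$ elements of $J$ has at most $(m+1)^K$ members, so it cannot keep growing by a factor $3/2$. Hence there is a nonempty set $S$ of nonnegative integers with
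\begin{equation}\label{sumset}
|S+J|\le\tfrac32|S|,\qquad |S|\le\Sigma(K),
\end{equation}
where $\Sigma(K)$ depends only on $K$. Fix integers $1=K_0<K_1<\cdots$ with $K_{i+1}\ge4\Sigma(K_i)/\delta^2$.

Let $a_j$ be the sum of the squares of the coefficients of $z^j$ in $f_0$ and $f_1$, so that $\sum a_j\le2$. Choose nested sets $J_0\subset J_1\subset\cdots$, where $J_i$ indexes $K_i$ largest terms $a_j$. For some $i\le2/\delta^2$, the sum of $a_j$ over $J_{i+1}\setminus J_i$ is at most $\delta^2$. Outside $J_{i+1}$ we have $a_j\le2/K_{i+1}$. Take $S$ as in (\ref{sumset}) for $J=J_i$, and put $s=|S|$. Then $s$ is bounded in terms of $T$.

We claim that the $2s$ series $z^u,z^ug$ $(u\in S)$ are linearly dependent over $\Z$. If not, the group they generate has a basis whose members vanish to distinct orders $o_1<\dots<o_{2s}$ at $0$. Multiplication by $f_0$ preserves these orders and produces initial coefficients of modulus at least $1/T$. Let $X$ be the square matrix whose rows list the coefficients of $z^uf_0$ and $z^uf_1$ $(u\in S)$ in the positions $o_1,\dots,o_{2s}$. The change of basis is unimodular and makes $X$ triangular, so
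$$|\det X|\ge T^{-2s}.$$

Write $X=X'+Y$, where $X'$ is formed in the same way using only the terms of $f_0$ and $f_1$ with exponent in $J_i$. The rows of $X'$ have norm at most $1$. Its nonzero columns have positions in $S+J_i$, so its rank is at most $3s/2$. Each row of $Y$ has norm at most $\delta+(4s/K_{i+1})^{1/2}\le2\delta$. Expand $\det(X'+Y)$ by multilinearity in the rows. Every nonzero term has at least $s/2$ rows from $Y$, and Hadamard's inequality gives
$$|\det X|\le2^{2s}(2\delta)^{s/2}<T^{-2s}.$$
This proves the claim.

Now let $U,V$ run over the polynomials with exponents in $S$ and coefficients in $\{0,\dots,H\}$. By the claim, the series $f_0(Ug-V)$ lie in a real vector space of dimension at most $2s-1$. Their norms are at most $2sH$. Any two that are distinct are at distance at least $1/T$, as one sees from the initial coefficient of their difference. Comparing volumes, we find at most $(4sHT+1)^{2s-1}$ distinct series. For $H$ large in terms of $s$ and $T$, this is less than the number $(H+1)^{2s}$ of pairs. The difference of two pairs with the same image is the required relation.
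\end{proof}

From now on $\alpha$ is a nonreciprocal algebraic integer of degree $d$, and
$$P(z)=\prod_i(z-\alpha_i),\qquad Q(z)=\prod_i(1-\alpha_iz).$$
These polynomials are irreducible and coprime, and they have no roots on the unit circle. As in Smyth's work \cite{Sm}, we write $P/Q$ as a quotient of Blaschke products.

\begin{corollary}\label{short}
If $M(\alpha)\le T$, then $P/Q$ is a quotient of two integer polynomials whose lengths are bounded in terms of $T$.
\end{corollary}

\begin{proof}
Since $Q(0)=1$, we have $g=P/Q\in\Z[[z]]$. Put
$$f_0=\prod_{|\alpha_i|>1}\frac{1-\bar\alpha_iz}{z-\alpha_i},\qquad
f_1=\prod_{|\alpha_i|<1}\frac{z-\alpha_i}{1-\bar\alpha_iz}.$$
Both have real Taylor coefficients and norm $1$. Moreover $f_0g=f_1$ and $|f_0(0)|=1/M(\alpha)$, so Theorem \ref{length} applies.
\end{proof}

\section{Specializations}\label{special}

We write Laurent polynomials in $x=(x_1,\dots,x_r)$ as sums of multiples of monomials $x^\gamma$, $\gamma\in\Z^r$. The {\it Newton polytope} is the convex hull of the exponents that occur. Let $\T^r$ be the unit torus. If $F$ has real coefficients, then $\bar F(x)=F(x^{-1})$ is its complex conjugate on $\T^r$. The Mahler measure $M(F)$ is the exponential of the mean of $\log|F|$ over $\T^r$. By Jensen's formula, it is at least the modulus of the coefficient at any vertex of the Newton polytope.

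We regard a vector $\lambda\in\R^r$ as the functional $\lambda(\gamma)=\lambda\cdot\gamma$. We put $2^\lambda=(2^{\lambda_1},\dots,2^{\lambda_r})$ and, for $n\in\Z^r$, $z^n=(z^{n_1},\dots,z^{n_r})$. Points are multiplied coordinatewise. A sequence of vectors $n\in\Z^r$ is {\it generic} if, for each nonzero $\gamma\in\Z^r$, only finitely many of its terms satisfy $n(\gamma)=0$. The index of a sequence will be suppressed.

We use three known results.

\begin{itemize}
\item[(BZ)] Let $U,V\in\Z[x^{\pm1}]$ be coprime. For all but finitely many terms $n$ of a generic sequence, every nonzero common root of $U(z^n)$ and $V(z^n)$ is a root of unity. This conjecture of Schinzel was proved by Bombieri and Zannier; see the appendix to \cite{Sc}, and \cite{BMZ}.
\item[(La)] If $f(z)$ is a monic polynomial with $k\ge2$ nonzero terms, then $\{z\in\T:|f(z)|\le y\}$ has measure at most $C_ky^{1/(k-1)}$, where $C_k$ depends only on $k$ \cite{La}.
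\item[(Kr)] An integer Laurent polynomial of Mahler measure $1$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at nonconstant monomials \cite{Bo81}. If it has no zero on the unit torus, it therefore has only one term.
\end{itemize}

We call $\alpha$ {\it primitive} if $P$ is not a polynomial in $z^k$ for any $k>1$. Perron numbers are primitive. Replacing $P(z)$ by $P(z^k)$ changes neither $M$ nor $\rho^d$, so only primitive numbers need to be studied.

\begin{proposition}\label{model}
Consider a sequence of primitive nonreciprocal algebraic integers with bounded Mahler measure and $d\to\infty$. Along a subsequence,
$$F(z^n)=Q(z)\Phi(z),$$
where:
\begin{enumerate}
\item $F\in\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$ is fixed and irreducible, has constant term $1$, and has a Newton polytope $\Pi$ of dimension $r\ge2$;
\item the sequence $n$ is generic, and each $n$ is positive on $\Pi\setminus\{0\}$;
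\item $\Phi\in\Z[z]$, all roots of $\Phi$ are roots of unity, and $\deg\Phi=o(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a subsequence, the polynomials in Corollary \ref{short} have fixed lists of nonzero coefficients. Introducing one variable for each term, we obtain fixed $U,V\in\Z[x^{\pm1}]$ with
$$U(z^n)P(z)=V(z^n)Q(z),\qquad U(z^n)\ne0.$$
Among all such representations along all subsequences, choose one with the fewest variables. Then $n$ is generic, since a relation $n(\gamma)=0$ holding infinitely often would let us drop a variable. After cancelling common factors, we may assume that $U$ and $V$ are coprime.

We have $U(z^n)=QW$ and $V(z^n)=PW$ for a Laurent polynomial $W$. By (BZ), we may assume that its nonzero roots are roots of unity. Along a subsequence, $Q$ divides $F(z^n)$ for a fixed irreducible factor $F$ of $U$. By genericity, $F(z^n)$ eventually has the same coefficients as $F$, so its content is $1$. Hence it equals $\pm z^aQ\Phi$, where $\Phi\in\Z[z]$, $\Phi(0)=1$ and all roots of $\Phi$ are roots of unity. We may assume that the lowest term always comes from the same term of $F$, and divide $F$ by that term. We then replace $\Z^r$ by its intersection with the span of $\Pi$, so that $\dim\Pi=r$.

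Suppose that $r=1$. Then $F$ is irreducible and has a root that is not a root of unity, so $\Phi=1$ and $Q=F(z^n)$. Primitivity gives $n=\pm1$, contrary to $d\to\infty$. Thus $r\ge2$.

It remains to bound $w=\deg\Phi$. Put $N=d+w=\max_\Pi n$. Since $\Pi$ has full dimension, $\sum|n_i|\le CN$ for a constant $C$. The polynomials $F$ and $\bar F$ are not associates, for otherwise the roots of $Q$ would be closed under inversion. So $\Q[x^{\pm1}]/(F,\bar F)$ has Krull dimension at most $r-2$. In this ring, the $R^r$ monomials with exponents in $\{0,\dots,R-1\}^r$ span a space of dimension at most $C'R^{r-2}$, with $C'$ independent of $R$.

As $\Phi$ divides both $F(z^n)$ and $\bar F(z^n)$, the substitution $x=z^n$ maps the ring to $\Q[z^{\pm1}]/(\Phi)$. Fix $R$ and suppose that $w\ge1$. Eventually our monomials specialize to $R^r$ distinct powers of $z$. Their exponents are covered by at most $(C+1)RN/w$ blocks of $w$ consecutive integers. Powers of $z$ from one block are linearly independent modulo $\Phi$. Therefore
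$$\frac{R^{r-1}w}{(C+1)N}\le C'R^{r-2}.$$
Since $R$ is arbitrary, $w/N\to0$.
\end{proof}

\section{Newton polytopes}\label{newton}

In this section $F\in\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$ is irreducible with constant term $1$. Its Newton polytope $\Pi$ has dimension $r\ge2$ and has a vertex at $0$. We are given $\ell\in\R^r$ such that
\begin{equation}\label{hyp}
0\le\ell\le1\ \text{ on }\Pi,\qquad M(G)=1,\quad\text{where }G(x)=F(2^{-\ell}x).
\end{equation}
The letters $\e,\e_i$ denote signs.

\begin{theorem}\label{classify}
There are linearly independent $v_1,v_2\in\Z^r$ such that either
\begin{enumerate}
\item $F=1+\e_1x^{v_1}+\e_2x^{v_2}$ and $\ell(v_1)=\ell(v_2)=1$; or
\item $F=1+\e_1x^{v_1}+\e_2x^{v_2}+2\e_1\e_2x^{v_1+v_2}$ and $\ell(v_1)=\ell(v_2)=1/2$.
\end{enumerate}
\end{theorem}

\begin{example}
Both types occur. For the first, $1+(x_1+x_2)/2$ has Mahler measure $1$ by Jensen's formula. For the second, $|1+x_1|=|(1+2x_1)x_2|$ whenever $|x_1|=|x_2|=2^{-1/2}$, and Jensen's formula again gives (\ref{hyp}).
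\end{example}

The proof takes four lemmas. Let $\sigma$ be the cone of functionals that are nonnegative on $\Pi$. Its interior $\sigma^\circ$ consists of those that are positive on $\Pi\setminus\{0\}$. Let $1/G=\sum c_\gamma x^\gamma$ be the formal expansion $\sum_j(1-G)^j$. A polynomial in one variable is called {\it stable} if it has no zeros in the open unit disk.

\begin{lemma}\label{stable}
Let $\omega\in\T^r$.
\begin{enumerate}
\item If $\mu\in\sigma^\circ\cap\Z^r$, then $z\mapsto G(z^\mu\omega)$ is stable.
\item If $\lambda\in\sigma^\circ$, then $\sum|c_\gamma|2^{-\lambda(\gamma)}<\infty$.
\item If $s\ge0$, then $|G(2^{s\ell}\omega)|\le2^s|G(2^{-s\ell}\omega)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial in (1) has constant term $1$, so the logarithm of its Mahler measure is nonnegative. The mean of this logarithm over $\omega$ is $\log M(G)=0$. Thus (1) holds for almost all $\omega$, and then for all $\omega$ by Hurwitz's theorem.

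By (1) and Cauchy's estimate, $c_\gamma=O(2^{\delta\mu(\gamma)})$ for each $\delta>0$. The exponents $\gamma$ lie in the cone spanned by $\Pi$, where $\lambda\ge2\delta\mu$ if $\delta$ is small. This gives (2).

If $|\beta|\le1\le t$, then $|1-\beta t|\le|t-\beta|$. Hence a stable polynomial $q$ of degree at most $N$ satisfies $|q(t)|\le t^N|q(1/t)|$. By (1),
$$|G(2^\lambda\omega)|\le2^{\max_\Pi\lambda}|G(2^{-\lambda}\omega)|$$
whenever $\lambda$ is a positive multiple of an integer point of $\sigma^\circ$. By continuity this holds on all of $\sigma$, and (3) follows.
\end{proof}

The next inequality is a classical consequence of the Schur--Cohn recursion.

\begin{lemma}\label{cohn}
Let $q(z)=\prod_{i=1}^p(1-b_iz)$ with all $|b_i|<1$, and let $\kappa$ be the coefficient of $z^p$. Then
$$D(q):=\prod_{i,j}(1-b_i\bar b_j)\le(1-|\kappa|^2)^p,$$
with equality only if $q=1+\kappa z^p$.
\end{lemma}

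\begin{proof}
Put $q^*=\prod(z-\bar b_i)$ and $q_1=(q-\kappa q^*)/(1-|\kappa|^2)$. Then $q_1(0)=1$ and $\deg q_1\le p-1$. Since $|q^*|\le|q|$ on the closed disk, $q_1$ has no zeros there. Define $q_1^*$ and $D(q_1)$ using $p-1$ factors. Then $q=q_1+\kappa zq_1^*$ and $q^*=zq_1^*+\bar\kappa q_1$. As $D(q)$ is the resultant of $q^*$ and $q$, it follows that $D(q)=(1-|\kappa|^2)^pD(q_1)$. Finally, $\log D(q_1)=-\sum_{k\ge1}|s_k|^2/k$, where the $s_k$ are the power sums of the reciprocal roots of $q_1$. So $D(q_1)\le1$, with equality only if $q_1=1$.
\end{proof}

We now use irreducibility to show that the edges of $\Pi$ at the origin are long.

\begin{lemma}\label{edge}
Every edge $[0,v]$ of $\Pi$ satisfies $\ell(v)\ge1/2$. In particular, $\ell\in\sigma^\circ$. If $\ell(v)=1/2$, then $2F-1$ is divisible by $1+2\e x^v$ for some sign $\e$.
\end{lemma}

\begin{proof}
Choose coordinates $x=(t,y)$ such that $x^v=t^p$ with $p\ge1$, and put $a=\ell(v)/p$. Write $F=\sum_\delta F_\delta(t)y^\delta$. The terms on the edge form the polynomial $A(t)=F_0(t)$, which has degree $p$ and constant term $1$. For no root $\zeta$ of $A$ does $F(\zeta,y)$ vanish identically, since $F$ is irreducible and $\dim\Pi\ge2$.

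Choose $\mu\in\sigma\cap\Z^r$ vanishing on $\Pi$ exactly along the edge. For $\lambda\in\sigma$ and $\omega\in\T^r$, the polynomial
\begin{equation}\label{fiber}
z\longmapsto G(z^\mu2^{-\lambda}\omega)
\end{equation}
has constant term $A(2^{-a-\lambda_1}\omega_1)$. If $\lambda\in\sigma^\circ$, it has no zeros in the closed unit disk, by Lemma \ref{stable}(2). Hence $A$ has no zeros in $|t|<2^{-a}$. If $\lambda=0$, Hurwitz's theorem shows that (\ref{fiber}) is stable or identically zero. A root $\zeta$ of $A$ with $|\zeta|=2^{-a}$ would therefore make $F(\zeta,y)$ vanish on a whole torus in $y$, and so identically. Thus every root has $|\zeta|>2^{-a}$.

The leading coefficient of $A$ is then a nonzero integer of modulus less than $2^{\ell(v)}\le2$. We conclude that $\ell(v)>0$ and that the roots of $A$ are algebraic units. This applies to every edge at $0$, so $\ell\in\sigma^\circ$.

For each root $\zeta$ define $s_\zeta>0$ by $|\zeta|=2^{(s_\zeta-1)a}$, and put $\zeta^*=4^{-a}/\bar\zeta$. The numbers $s_\zeta-1$ sum to zero over each Galois orbit. Let $\Omega_\zeta$ be the set of $\omega\in\T^r$ with $\omega_1=\zeta/|\zeta|$, and let $m_\zeta$ be the mean over $\Omega_\zeta$ of
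$$\log|G(2^{s_\zeta\ell}\omega)|=\log|F(2^{(s_\zeta-1)\ell}\omega)|.$$
The first coordinate of the argument of $F$ here is $\zeta$.

The Newton polytope of $F(\zeta,y)$ depends only on the Galois orbit of $\zeta$. Choose a vertex $\delta$ for each orbit. Then
$$m_\zeta\ge\log|F_\delta(\zeta)|+(s_\zeta-1)\,\ell(0,\delta)\log2.$$
Since $F_\delta(\zeta)$ is a nonzero algebraic integer, summing over the roots of $A$ with multiplicity gives $\sum m_\zeta\ge0$.

On the other hand, $\Omega_\zeta$ is invariant under multiplication by $z^\mu$ for $|z|=1$. By Jensen's formula for (\ref{fiber}) with $\lambda=s_\zeta\ell$, the mean of $\log|G(2^{-s_\zeta\ell}\omega)|$ over $\Omega_\zeta$ is $\log|A(\zeta^*)|$. So Lemma \ref{stable}(3) gives
\begin{equation}\label{reflect}
m_\zeta\le s_\zeta\log2+\log|A(\zeta^*)|.
\end{equation}
Put $q(z)=A(2^{-a}z)$. Its leading coefficient has modulus $2^{-\ell(v)}$, and $\prod A(\zeta^*)=D(q)$. Summing (\ref{reflect}) and applying Lemma \ref{cohn}, we obtain
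$$0\le\sum m_\zeta\le p\log2+p\log(1-4^{-\ell(v)}).$$
Hence $\ell(v)\ge1/2$.

Suppose that $\ell(v)=1/2$. Then all these inequalities are equalities. Lemma \ref{cohn} gives $A=1+\e t^p$. So for each root we have $s_\zeta=1$, $A(\zeta^*)=1/2$ and $m_\zeta=0$. By continuity, equality in (\ref{reflect}) means that
\begin{equation}\label{equal}
|F(\omega)|=2\,|F(4^{-\ell}\omega)|\ne0\qquad(\omega\in\Omega_\zeta).
\end{equation}
The integer Laurent polynomial $\prod_\zeta F(\zeta,y)$ thus has Mahler measure $1$ and no zero on the unit torus. By (Kr), it has only one term, and hence so does each factor. By (\ref{equal}), $F(4^{-\ell}\omega)$ has constant modulus on $\Omega_\zeta$. The mean of its logarithm, found above, shows that this modulus is $1/2$. Its mean value is $F_0(\zeta^*)=1/2$ as well, so $F(\zeta^*,y)=1/2$ identically. The numbers $\zeta^*$ are the $p$ roots of $1+2\e t^p$, and the last assertion follows.
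\end{proof}

\begin{lemma}\label{top}
If some $\lambda\in\sigma^\circ$ attains its maximum on $\Pi$ at more than one point, then $F$ is of type {\rm(1)}.
\end{lemma}

\begin{proof}
Every nonzero coefficient of $G$ has modulus at least $1/2$, and equality is possible only at exponents where $\ell=1$.

Since $\Pi$ is a lattice polytope, some $\mu\in\sigma^\circ\cap\Z^r$ is maximal on the same face as $\lambda$. Write $G=\sum_{j=0}^NG_j$, where $G_j$ collects the terms with $\mu=j$. Then $G_0=1$, and $\kappa=G_N$ has at least two terms. By Lemma \ref{stable}(1), $|\kappa|\le1$ on $\T^r$.

Specialize $\kappa$ to one variable without merging terms. Up to a power of $z$, the result is $\sum_{j=0}^ma_jz^j$ with $a_0a_m\ne0$. The mean of its squared modulus over the solutions of $z^m=\operatorname{sign}(a_0a_m)$ is
$$(|a_0|+|a_m|)^2+\sum_{0<j<m}a_j^2.$$
This is at most $1$, and so
$$\kappa=\tfrac12(\e_1x^{v_1}+\e_2x^{v_2}),\qquad \ell(v_1)=\ell(v_2)=1,\quad v_1\ne v_2.$$
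In particular, $v_1$ and $v_2$ are linearly independent. By Lemma \ref{edge}, the same argument now applies with $\ell$ in place of $\lambda$. It shows that $v_1,v_2$ are the only exponents of $G$ with $\ell=1$. Consequently,
\begin{equation}\label{big}
\text{all other nonzero coefficients of $G$ have modulus greater than $1/2$.}
\end{equation}

We next perform a Schur--Cohn step. Put $H_j=G_j-\kappa\bar G_{N-j}$, so that $\sum H_j=G-\kappa\bar G$ and $H_0=1-\kappa\bar\kappa$. Let $\omega\in\T^r$ satisfy $|\kappa(\omega)|<1$. As in the proof of Lemma \ref{cohn}, stability of $\sum G_j(\omega)z^j$ implies stability of $\sum H_j(\omega)z^j$. Hence
$$|H_j|\le\binom Nj H_0\quad\text{on }\T^r.$$
Up to a unit, $H_0$ is $(x^{v_1-v_2}-\e_1\e_2)^2$. In suitable coordinates this is $(t^k\pm1)^2$, and the inequality shows that $H_j$ vanishes to second order at each of its roots $t$. So $H_0$ divides every $H_j$ in $\R[x^{\pm1}]$. Put
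$$K=(G-\kappa\bar G)/H_0,\qquad\text{so that}\qquad G=K+\kappa\bar K.$$
The constant term of $K$ is $1$, and $\mu$ is positive at its other exponents. The polynomial $z\mapsto K(z^\mu\omega)$ is stable for almost every $\omega$. Therefore $M(K)=1$, and the coefficients of $K$ at the vertices of its Newton polytope have modulus at most $1$.

Let $\phi$ be any real functional that is injective on $\Z^r$. Let $\gamma_+$ and $\gamma_-$ be the exponents of $K$ where $\phi$ is largest and smallest. Number $v_1,v_2$ so that $\phi(v_1)>\phi(v_2)$. The highest and lowest exponents of $\kappa\bar K$ are $v_1-\gamma_-$ and $v_2-\gamma_+$, and their coefficients have modulus at most $1/2$. If the first is higher than $\gamma_+$, it is the highest exponent of $G$, and by (\ref{big}) it equals $v_1$. The same reasoning applies to the lowest exponent. Thus
\begin{equation}\label{ends}
\begin{split}
\phi(\gamma_++\gamma_-)<\phi(v_1)&\ \Longrightarrow\ \gamma_-=0,\\
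\phi(\gamma_++\gamma_-)>\phi(v_2)&\ \Longrightarrow\ \gamma_+=0.
\end{split}
\end{equation}

At least one of the two hypotheses always holds. If $K$ had two linearly independent exponents, a functional $\phi$ with opposite signs on them would contradict (\ref{ends}). So if $K\ne1$, its exponents lie on a ray $\R_{\ge0}\gamma$. One of $v_1,v_2$ is independent of $\gamma$, and we can choose $\phi$ negative on that vector and positive on $\gamma$. Then $\gamma_-=0$ and $\phi(\gamma_+)>0>\phi(v_2)$, again contradicting (\ref{ends}). Hence $K=1$ and $G=1+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
By Lemma \ref{top}, we may assume that each $\lambda\in\sigma^\circ$ is maximal at a single vertex of $\Pi$. This vertex is a locally constant function of $\lambda$, so it is a fixed vertex $w$. By continuity, every $\lambda\in\sigma$ attains its maximum at $w$.

The cone $\sigma$ is pointed, has dimension $r\ge2$ and contains $\ell$ in its interior. A plane containing the ray through $\ell$ meets $\sigma$ in a sector, so $\ell=\lambda'+\lambda''$ with $\lambda',\lambda''$ on the boundary of $\sigma$. Each boundary functional vanishes on an edge of $\Pi$ at $0$. Choose edges $[0,v_1]$ and $[0,v_2]$ with $\lambda''(v_1)=\lambda'(v_2)=0$. They are distinct because $\ell\in\sigma^\circ$. Now
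$$\ell(v_1)+\ell(v_2)=\lambda'(v_1)+\lambda''(v_2)\le\lambda'(w)+\lambda''(w)\le1.$$
By Lemma \ref{edge}, $\ell(v_1)=\ell(v_2)=1/2$. The two binomials that it provides are coprime, so
$$2F-1=(1+2\e_1x^{v_1})(1+2\e_2x^{v_2})\,W$$
for a Laurent polynomial $W$. The width of a Newton polytope in the direction $\ell$ is additive under products, and for $2F-1$ it is at most $1$. So $\ell$ is constant on the exponents of $W$. Comparing the terms where $\ell$ is least gives $W=1$. Thus $F$ is of type (2).
\end{proof}

\section{Small houses}\label{houses}

The two types in Theorem \ref{classify} give rise to the polynomials
\begin{align}
&z^N+\e_1z^k+\e_0,&&0<k<N,\label{tri}\\
&z^{a+b}+\e_1z^b+\e_2z^a+2\e_1\e_2,&&0<a<b.\label{quad}
\end{align}
For (\ref{quad}) we put $N=a+b$ and $k=b-a$.

\begin{theorem}\label{rigid}
Consider a sequence of primitive nonreciprocal algebraic integers with $d\to\infty$ and $\limsup\rho(\alpha)^d\le2$. Along a subsequence, $\rho(\alpha)^d\to2$, and $P$ is obtained by removing the cyclotomic factors from a polynomial {\rm(\ref{tri})} or {\rm(\ref{quad})} with $N/d\to1$ and $k/N\to0$.
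\end{theorem}

\begin{proof}
Write $\rho=\rho(\alpha)$. Since $M(\alpha)\le\rho^d$, Proposition \ref{model} applies. The maximum of the functional $(\log_2\rho)\,n$ on $\Pi$ is $(d+o(d))\log_2\rho$. So along a subsequence these functionals converge to some $\ell$, with
$$0\le\ell\le\lim d\log_2\rho\le1\quad\text{on }\Pi.$$

The polynomial $F((z/\rho)^n)=Q(z/\rho)\Phi(z/\rho)$ is stable and has constant term $1$, so its Mahler measure is $1$. It is the specialization at $x=z^n$ of a Laurent polynomial that converges coefficientwise to $G(x)=F(2^{-\ell}x)$. By genericity and Weyl's criterion, the curves $z^n$, $|z|=1$, become equidistributed in $\T^r$. By (La), applied to the reversed polynomials, the functions $\log|F((z/\rho)^n)|$ are uniformly integrable on the circle. Hence $M(G)=1$.

Theorem \ref{classify} now determines $F$. For either type $\max_\Pi\ell=1$, so $\rho^d\to2$. Also $n(v_1)/n(v_2)\to1$, since $\ell(v_1)=\ell(v_2)>0$. Reversing the coefficients of $F(z^n)=Q\Phi$ finishes the proof.
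\end{proof}

\begin{corollary}\label{limit}
There is an $\eta>0$ such that all but finitely many primitive nonreciprocal algebraic integers with $\rho(\alpha)^d\le2+\eta$ are roots of polynomials {\rm(\ref{tri})} or {\rm(\ref{quad})}. For each $c<2$, only finitely many have $\rho(\alpha)^d\le c$. The smallest limit point of the values $\rho(\alpha)^d$ at nonreciprocal algebraic integers is $2$.
\end{corollary}

\begin{proof}
There are finitely many algebraic integers of bounded degree and house. If either of the first two assertions failed, we would therefore obtain a sequence contradicting Theorem \ref{rigid}. The polynomial $z^d-z-1$ is irreducible \cite{Se}, and its house satisfies $\rho^d=\rho+1$, which tends to $2$ from above.
\end{proof}

To find the exact minima we need the cyclotomic factors of (\ref{tri}) and (\ref{quad}), and the second term in the expansion of their houses. The facts about trinomials in the next lemma are classical. We also use Ljunggren's theorem \cite{Lj} that (\ref{tri}) has at most one irreducible factor that is not cyclotomic, counted with multiplicity.

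\begin{lemma}\label{cyclo}
The polynomial {\rm(\ref{quad})} has no cyclotomic factor. If $\gcd(N,k)=1$, then {\rm(\ref{tri})} has a cyclotomic factor exactly when, up to sign and the substitution $z\mapsto-z$, it is $z^N+z^k+1$ with $\{N,k\}\equiv\{1,2\}\pmod3$. The cyclotomic part of the latter is $z^2+z+1$.
\end{lemma}

\begin{proof}
With $X=\e_1z^a$ and $Y=\e_2z^b$, the vanishing of (\ref{quad}) reads
\begin{equation}\label{XY}
XY+X+Y+2=0.
\end{equation}
This is impossible when $|X|=|Y|=1$, because then $|X+2|>|X+1|$.

If $\zeta$ is a root of (\ref{tri}) of modulus $1$, then $1,\ \e_0\e_1\zeta^k,\ \e_0\zeta^N$ have sum zero, so they are the three cube roots of unity. Hence $\zeta^6=1$ and $\zeta$ is not real. After a change of sign we may assume that $\zeta^3=1$. Then $\e_0=\e_1=1$ and $\{N,k\}\equiv\{1,2\}\pmod3$. The root is simple because $N\neq k$, and $-\zeta$ is not a root because $N$ and $k$ are not both even. The converse is clear.
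\end{proof}

\begin{lemma}\label{second}
Let $\tau=k/N$ be sufficiently small, and let $\rho$ denote the largest modulus of a root. Then, with absolute implied constants,
\begin{align*}
N\log_2\rho&=1+\tau/2+O(\tau^2)&&\text{for {\rm(\ref{tri})}},\\
N\log_2\rho&\ge1+\tau/\sqrt2+O(\tau^2)&&\text{for {\rm(\ref{quad})}}.
\end{align*}
\end{lemma}

\begin{proof}
Suppose that $\psi(w)=\log2+cw+O(w^2)$ is holomorphic near $0$, with $c$ real, and that $\varphi\in[-2\pi,2\pi]$. For small $\tau$, the contraction principle gives a solution of
\begin{equation}\label{fixed}
u=i\varphi+\psi(\tau u)
\end{equation}
in $|u|\le8$. It satisfies $\operatorname{Re}u=(1+c\tau)\log2+O(\tau^2)$. We look for roots of the form $z=e^{i\theta+u/N}$, with $\theta$ real.

For (\ref{tri}), choose $\theta$ with $e^{ik\theta}=\e_0\e_1$, and then $\varphi$ with $e^{iN\theta}=-\e_0e^{-i\varphi}$. The equation becomes $e^{u-i\varphi}=1+e^{\tau u}$. It follows from (\ref{fixed}) with $\psi(w)=\log(1+e^w)$, for which $c=1/2$. This gives the lower bound, and the upper bound follows from $\rho^N\le\rho^k+1$.

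For (\ref{quad}), choose $\theta$ with $e^{ik\theta}=-\e_1\e_2$, and then $\varphi$ with $\e_2e^{ib\theta}=e^{-i\varphi/2}$. Put $S=e^{(u-i\varphi)/2}$. Then $X=-Se^{-\tau u/2}$ and $Y=Se^{\tau u/2}$, and (\ref{XY}) becomes $S^2-2S\sinh(\tau u/2)-2=0$. It follows from (\ref{fixed}) with
$$\psi(w)=2\log\Big(\sinh(w/2)+\sqrt{2+\sinh^2(w/2)}\Big),$$
for which $c=1/\sqrt2$.
\end{proof}

Define the {\it excess} $\xi(\alpha)$ by
$$\rho(\alpha)^d=2^{1+\xi(\alpha)/d}.$$
For fixed $d$, it increases with the house.

\begin{proposition}\label{list}
Let $d$ be sufficiently large, and let $\alpha$ be a primitive nonreciprocal algebraic integer of degree $d$ with $\xi(\alpha)\le2/3$. Then the minimal polynomial of $\alpha$ or of $-\alpha$ is one of
\begin{enumerate}
\item $z^d\pm z\pm1$;
\item $(z^{d+2}+z^k+1)/(z^2+z+1)$, where $k\le5$ and $\{d+2,k\}\equiv\{1,2\}\pmod3$.
\end{enumerate}
As $d\to\infty$, numbers with these minimal polynomials have excess tending to $1/2$ in case {\rm(1)} and to $k/2-2$ in case {\rm(2)}.
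\end{proposition}

\begin{proof}
Suppose that there is a sequence of exceptions with $d\to\infty$, and apply Theorem \ref{rigid}. In the trinomial case $\gcd(N,k)=1$, since the roots of $P$ are permuted by the roots of unity of that order and $\alpha$ is primitive. By Lemmas \ref{cyclo} and \ref{second}, there are three possibilities:
\begin{align*}
\text{(\ref{tri}) with }N=d:&\qquad \xi=(1/2+o(1))\,k;\\
\text{(\ref{tri}) with }N=d+2:&\qquad \xi=(1/2+o(1))\,k-2;\\
\text{(\ref{quad}) with }N=d:&\qquad \xi\ge(1/\sqrt2+o(1))\,k.
\end{align*}
For large $d$, the bound $\xi\le2/3$ forces $k=1$ in the first case and $k\le5$ in the second. It rules out the third. So the numbers are not exceptions after all. The limits follow from Lemma \ref{second}.
\end{proof}

We return to the polynomials (\ref{LB}). Each of the trinomials there has the form $z^N-z^k-1$ with $\gcd(N,k)=1$. By the triangle inequality, its positive root exceeds the moduli of all its other roots. By Lemma \ref{cyclo} and Ljunggren's theorem, the polynomials (\ref{LB}) are irreducible. Hence $\lambda_d$ is a Perron number of degree $d$, and it is nonreciprocal for $d>2$. Lemma \ref{second} gives
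\begin{equation}\label{excess}
\xi(\lambda_d)=
\begin{cases}
o(1),&d\equiv3\pmod6;\\
-1+o(1),&d\equiv5\pmod6;\\
1/2+o(1),&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{prime}
Let $d$ be a sufficiently large prime, and let $\alpha$ be an algebraic integer of degree $d$.
\begin{enumerate}
\item If $d\equiv1\pmod3$, then $\rho(\alpha)\ge2^{1/d}$, with equality exactly when $\alpha^d=\pm2$.
\item If $d\equiv2\pmod3$, then $\rho(\alpha)\ge\lambda_d$, with equality exactly when $\alpha$ is conjugate to $\pm\lambda_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $d$ is odd, $\alpha$ is nonreciprocal. If it is not primitive, then $P=z^d-m$ with $|m|\ge2$. In that case $\xi(\alpha)\ge0$, with equality exactly when $|m|=2$.

If $\alpha$ is primitive and $\xi(\alpha)\le0$, then it falls under Proposition \ref{list}(2) with $k\le4$. This is impossible when $3$ divides $d+2$. When $d\equiv2\pmod3$, it forces $k=2$, and then $\alpha$ is conjugate to $\pm\lambda_d$. By (\ref{excess}), these numbers do have negative excess.
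\end{proof}

\section{Perron numbers and free group endomorphisms}\label{last}

\begin{theorem}\label{perron}
For all sufficiently large $d$, the smallest nonreciprocal Perron number of degree $d$ is $\lambda_d$. In particular, the Lind--Boyd conjecture holds for all sufficiently large odd $d$.
\end{theorem}

\begin{proof}
Let $\alpha\le\lambda_d$ be a nonreciprocal Perron number of degree $d$. It is primitive, and $\xi(\alpha)\le2/3$ by (\ref{excess}). So Proposition \ref{list} applies. A trinomial (\ref{tri}) with a real root greater than $1$ must be $z^N-z^k-1$.

In case (1) of the proposition, $\alpha$ is therefore the positive root of $z^d-z-1$, and $\xi(\alpha)=1/2+o(1)$.

In case (2), $N=d+2$ and
$$z^N-z^k-1=-\big((-z)^N+(-z)^k+1\big).$$
So $N$ is odd and $k$ is even. The conditions on $k$ leave only $k=2$ with $d\equiv5\pmod6$, and $k=4$ with $d\equiv3\pmod6$. Either way, $\alpha=\lambda_d$.

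If $d\not\equiv3,5\pmod6$, case (1) also gives $\alpha=\lambda_d$. If $d\equiv3,5\pmod6$, case (1) is excluded by (\ref{excess}), since $\xi(\alpha)\le\xi(\lambda_d)$.
\end{proof}

Consider an endomorphism of a finitely generated free group that sends each generator to a positive word. Call it {\it mixing} if some power sends each generator to a word containing all of them. Word lengths under iteration then grow at the rate of the Perron--Frobenius eigenvalue of the abelianization, which is a Perron number. Conversely, every Perron number greater than $1$ is the growth rate of a mixing endomorphism (see \cite{Li} and section 5 of \cite{SW}). Theorem \ref{perron} thus gives:

\begin{corollary}
For every sufficiently large odd $d$, the least growth rate of algebraic degree $d$ among mixing endomorphisms of free groups of all finite ranks is $\lambda_d$.
\end{corollary}

In large even degree, Theorem \ref{perron} shows that a counterexample to the Lind--Boyd conjecture would have to be reciprocal. For a reciprocal number the quotient $P/Q$ is constant, and Theorem \ref{length} gives no information. Theorem \ref{classify}, however, makes no assumption about reciprocity. What is missing is a reciprocal version of Proposition \ref{model}.

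\begin{question}
Does Proposition \ref{model} hold for sequences of primitive reciprocal algebraic integers, not roots of unity, for which $\rho(\alpha)^d$ is bounded?
\end{question}

An affirmative answer would prove the Lind--Boyd conjecture in all large degrees.

\end{document}
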